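\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\bc}{\mathrm{bc}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\lbc}{\mathrm{lbc}}
\newcommand{\lbp}{\mathrm{lbp}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\SUM}{\mathrm{SUM}}

\begin{document}

\title{Biclique Partitions and Covers of the Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\lbc(G)$ (resp.\ $\lbp(G)$) be the least $r$ such that the edges of $G$ can be covered (resp.\ partitioned) by complete bipartite subgraphs, using each vertex at most $r$ times. By a theorem of Yannakakis, a small biclique partition of a bipartite graph gives a cover of its bipartite complement that is only quasi-polynomially larger.

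We show that for the local measures this fails almost as badly as it could. For every $\varepsilon>0$, there are graphs on $n$ vertices with $\lbp(G)\leq(\log n)^{O(1/\varepsilon)}$ and $\lbc(G^c)\geq n^{1-\varepsilon}$. We also prove an upper bound, and deduce that the largest value of $\lbc(G^c)/\lbp(G)$ is $n\cdot 2^{-(\log n)^{1/2+o(1)}}$.

Our lower bound holds for rectifier networks of any depth. It gives an $n\times n$ Boolean matrix with a SUM circuit of size $n^{1+o(1)}$ whose complement requires OR circuits of size $n^{2-o(1)}$. This determines the exponent in a problem of Jukna and Sergeev on the cost of complementing SUM circuits.
\end{abstract}

\section{Introduction}

\subsection{Biclique covers, partitions and complements}

A \emph{biclique} is a complete bipartite subgraph. We write $\bc(G)$ and $\bp(G)$ for the least number of bicliques that cover, and that partition, the edges of $G$. A cover or partition is \emph{$r$-local} if no vertex belongs to more than $r$ of its bicliques, and $\lbc(G)$ and $\lbp(G)$ denote the least possible values of $r$. All logarithms are to base 2.

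The complement of $G$ is denoted by $G^c$. If $G$ is bipartite, then $\overline{G}$ denotes its \emph{bipartite complement}, which consists of the missing edges between the two classes. Each biclique of $G^c$ meets $\overline G$ in at most two vertex-disjoint bicliques, so $\lbc(G^c)\geq \lbc(\overline G)$.

Pinto \cite{pinto} compared the covers and the partitions of a single graph, and found that the local and global measures behave differently: $\bp$ is bounded by a function of $\bc$, while $\lbp$ is unbounded even among graphs with $\lbc=2$. The other classical comparison is between partitions of a graph and covers of its complement. Yannakakis \cite{yannakakis} proved that a bipartite graph with $\bp(G)=s$ satisfies
\[\bc(\overline G)\leq s^{O(\log s)}.\]
Whether a polynomial bound holds is the clique versus independent set problem, which is equivalent to the polynomial form of the Alon--Saks--Seymour conjecture \cite{blt}. After the original form of that conjecture was refuted by Huang and Sudakov \cite{huangsudakov}, G\"o\"os \cite{goos} showed that there is no polynomial bound. Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{balodis} showed that the exponent $\log s$ is correct up to powers of $\log\log s$, and Pabbaraju \cite{pabbaraju} has recently removed these factors.

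The local measures are, in essence, the versions of the global ones in which the players of a communication problem have an equality oracle. Pitassi, Shirley and Shraibman \cite{pss} studied this model and showed that Yannakakis's theorem does not carry over to it. An exponential gap can be read off from the `sink' function of Chattopadhyay, Mande and Sherif \cite{cms}, which gives graphs on $n$ vertices with $\lbp(G)=O(\sqrt{\log n})$ and $\lbc(\overline G)=2^{\Theta(\sqrt{\log n})}$. This is still very far from the worst case over all graphs, which is of order $n/\log n$ \cite{lupanov,erdospyber}. So it leaves open whether a good partition of $G$ is of any real help in covering $G^c$.

We show that it is of very little help. Our main result, proved in Section \ref{lower}, gives for each $d\leq\sqrt{\log n/\log\log n}$ a bipartite graph with $n$ vertices in each class such that
\[\lbp(G)\leq(\log n)^{15d} \quad\text{and}\quad \lbc(G^c)\geq n^{1-201/d}.\]
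In Section \ref{upper}, we prove that some loss in the exponent is unavoidable. For $(\log n)^{15}\leq r\leq 2^{\sqrt{\log n}/20}$, the two results together place the largest value of $\lbc(G^c)$, over graphs on $n$ vertices with $\lbp(G)\leq r$, between
\[n^{1-O(\log\log n/\log r)}\quad\text{and}\quad n^{1-\Omega(1/\log r)}.\]
They also show that the largest value of $\lbc(G^c)/\lbp(G)$ is $n\cdot 2^{-(\log n)^{1/2+o(1)}}$. We do not close the gap of $\log\log n$ in the first of these statements.

\subsection{Rectifier networks and subcube intersection graphs}

Let $G$ be bipartite, with classes $X$ and $Y$ of size $n$. A \emph{rectifier network}, or OR circuit, for $G$ is an acyclic digraph in which the members of $X$ are sources, the members of $Y$ are sinks, and there is a path from $x$ to $y$ exactly when $xy\in E(G)$. It is a \emph{SUM circuit} if each of these paths is unique. Let $\OR(G)$ and $\SUM(G)$ be the least numbers of arcs in such networks. Using one middle node for each biclique shows that
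\begin{equation}\label{networks}
\OR(G)\leq 2n\,\lbc(G), \qquad \OR(G)\leq\SUM(G)\leq 2n\,\lbp(G).
\end{equation}

These measures are surveyed by Jukna and Sergeev \cite{juknasergeev}. It is known that $\OR(\overline G)/\OR(G)$ can be as large as $n^{1-o(1)}$, and their Problem 7.20 asks how large $\SUM(\overline G)/\SUM(G)$ can be. The best lower bound that we know of is $n^{1/4-o(1)}$ \cite{supplement}. It comes from a Kronecker product argument of the kind introduced by Find et al.\ \cite{find}. In Section \ref{consequences}, we show that the answer is $n^{1-o(1)}$, even if $G$ must be computed in depth two and $\overline G$ is allowed arbitrary OR circuits.

Covers of $G^c$ also correspond to representations of $G$ as an intersection graph of subcubes of a hypercube, with one coordinate for each biclique \cite{fishburn,pinto}. In these terms, our graphs have polylogarithmic $\lbp$, and yet every such representation contains a subcube of codimension at least $n^{1-\varepsilon}$.

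\section{Bounding $\lbc(G^c)$ in terms of $\lbp(G)$}\label{upper}

We begin with the upper bound. The proof uses a randomised form of Yannakakis's protocol, in which the number of rounds depends only on the local measure.

\begin{theorem}\label{upperbound}
There is an absolute constant $C$ such that, if $G$ has $n\geq2$ vertices and $\lbp(G)\leq r$ with $r\geq 2$, then
\[\lbc(G^c)\leq C r^2\, n^{1-1/(40\log r)}\log^2 n.\]
\end{theorem}

\begin{proof}
Put $R=r+1$ and $N=n^{1/(40\log r)}$. Since $\lbc(G^c)\leq n$, we may assume that $N\geq 2$.

Call an ordered pair of vertices $(x,y)$ \emph{marked} if $x=y$ or $xy\in E(G)$. We refer to $x$ as its row and $y$ as its column. Fix an $r$-local partition of $G$, and replace each of its bicliques $(P,Q)$ by the rectangles $P\times Q$ and $Q\times P$. Together with the rectangles $\{x\}\times\{x\}$, these partition the marked pairs. Each vertex is a row of at most $R$ rectangles and a column of at most $R$ rectangles.

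Call a rectangle \emph{wide} if it has at least $Rn/N$ columns. There are at most $N$ wide rectangles, and each row has at most $R^2n/N$ marked pairs in the other rectangles.

A \emph{trial} has $h=\lceil\log R\rceil+2\leq5\log r$ rounds. For each round, choose two uniformly random orderings of the wide rectangles, all choices being independent. Using these orderings, every pair $(x,y)$ goes through the following process, which starts with all wide rectangles \emph{live}.

In a given round, let $K$ be the set of live rectangles having $x$ as a row, and $S$ the set having $y$ as a column. Record the first element $u$ of $K$ in the first ordering and the first element $v$ of $S$ in the second, writing $\emptyset$ for an empty set. If either set is empty, stop, and call the pair \emph{cleared}. Otherwise, remove from the live rectangles all those that share no row with $u$, and all those other than $v$ that share a row with $v$.

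The record so far determines the live rectangles. Given this, $u$ depends only on $x$, and $v$ only on $y$. Hence the pairs with a given record form a product set, which we call a \emph{class}. The number of classes is at most $(N+1)^{2h}\leq N^{20\log r}=\sqrt n$.

\begin{claim}
A pair in a wide rectangle is never cleared. An unmarked pair is cleared with probability at least $3/4$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $(x,y)$ lies in the wide rectangle $w$. Then $w$ shares the row $x$ with $u$. If $w\neq v$, then $w$ and $v$ are disjoint and share the column $y$, so they share no row. Thus $w$ stays live, and always belongs to both $K$ and $S$.

Now let $(x,y)$ be unmarked, so that $K\cap S=\emptyset$. Let $\kappa$ be the proportion of pairs in $K\times S$ that share no row. The expected proportion of $S$ that shares a row with $u$ is $1-\kappa$, and the expected proportion of $K$ that shares no row with $v$ is $\kappa$. As $u$ and $v$ are independent, the round multiplies $|K||S|$ by at most $\kappa(1-\kappa)\leq1/4$ in expectation. After $h-1$ rounds, the expected value of $|K||S|$ is therefore at most $R^24^{1-h}\leq1/4$.
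\end{proof}

By the claim, there are $\lceil\log n\rceil+1$ trials such that every unmarked pair is cleared in at least one of them. It remains to cover the unmarked pairs in each cleared class $A\times B$.

Order $B$, and bisect it repeatedly to form a binary tree of intervals. If a row $x$ has $k$ marked pairs in $A\times B$, then its unmarked partners form at most $k+1$ intervals, and hence a union of $O((k+1)\log n)$ tree intervals. For each tree interval $D$, join $D$ to the rows that use it. This gives bicliques of $G^c$ covering the unmarked pairs of the class, with each column in $O(\log n)$ of them.

A cleared class contains no pair from a wide rectangle. So, summing over the classes of one trial, each vertex is used $O((R^2n/N+\sqrt n)\log n)$ times. Since $\sqrt n\leq n/N$, summing over the trials completes the proof.
\end{proof}

\section{Graphs for which $\lbc(G^c)$ is almost linear}\label{lower}

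We now turn to the main result.

\begin{theorem}\label{main}
Let $n$ be sufficiently large, and let $d$ be an integer with $1\leq d\leq\sqrt{\log n/\log\log n}$. There is a bipartite graph $G$, with $n$ vertices in each class, that has a $(\log n)^{15d}$-local partition into at most $n^{100/d}$ bicliques, and for which
\[\OR(\overline G)\geq n^{2-201/d}\quad\text{and}\quad \lbc(G^c)\geq\lbc(\overline G)\geq n^{1-201/d}.\]
\end{theorem}

We first construct a much larger graph $H$, whose complement has many edges that are hard to cover. The graph $G$ will be a random sample from $H$.

\begin{lemma}\label{host}
Let $d\geq1$ and $m\geq6d$ be integers, and let $q\geq(2dm)^4$ be prime. There is a bipartite graph $H$, with classes $X$ and $Y$, and a set $Z\subseteq E(\overline H)$, such that:
\begin{enumerate}
\item[(a)] $H$ has a $q^{3d}$-local partition into at most $q^{3m}$ bicliques;
\item[(b)] $|Z|\geq|X||Y|/2$;
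\item[(c)] no biclique of $\overline H$ contains more than $q^{-dm/16}|Z|$ members of $Z$.
\end{enumerate}
\end{lemma}

The idea is as follows. There are $m$ players, and every two of them have a sequence of $d$ games, which we call a \emph{ladder}. A game may be drawn, and the first game that is not drawn decides the ladder. A player is the champion if she wins all her ladders, with fewer than $d$ draws in total before the deciding games. At most one player can be the champion, and she can prove it by showing about $m+d$ games. However, if every game is drawn, then ruling out one player means showing at least $d$ of her games. Ruling out all the players therefore takes at least $dm/2$ games.

A tournament in which the winner is necessarily unique, analysed by a Shearer-type inequality, is the idea behind \cite{cms}. A quadratic gap between the two kinds of proof was first obtained, up to logarithmic factors, in \cite{balodis}. What we need in addition is that $Z$ is dense and that the partition is very local. For the latter, we use a low-degree expansion, as in the polynomial method for composed functions \cite{sherstov}, followed by a random choice of generators, as in the theorem of Alon and Roichman \cite{alonroichman}.

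We first introduce some notation. For a real function $\nu$ on a finite abelian group $\Omega$, and for $A,B\subseteq\Omega$, let
\[\|\nu\|=\max_\chi\Big|\sum_{z\in\Omega}\nu(z)\chi(z)\Big|,\qquad \nu(A,B)=\frac1{|\Omega|}\sum_{x\in A,\,y\in B}\nu(x-y),\]
where $\chi$ runs over all characters of $\Omega$. This norm is multiplicative under tensor products, and equals 1 for probability measures. It is the operator norm of the matrix with entries $\nu(x-y)$, so
\begin{equation}\label{mixing}
|\nu(A,B)|\leq\|\nu\|.
\end{equation}

Fix $d$, $m$ and $q$ as in Lemma \ref{host}, and note that $q\geq12^4>3^8$. Let $\Gamma=\mathbb F_q^2$, and partition it into the two parabolas
\[\Gamma_+=\{(u,u^2):u\in\mathbb F_q\},\qquad \Gamma_-=\{(u,u^2+1):u\in\mathbb F_q\},\]
and the remainder $\Gamma_0$, whose elements are the draws. Let $\mu$, $\mu_+$, $\mu_-$ and $\mu_0$ be the uniform probability measures on $\Gamma$, $\Gamma_+$, $\Gamma_-$ and $\Gamma_0$.

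By the evaluation of quadratic Gauss sums, $\|\mu_\pm-\mu\|\leq q^{-1/2}$. Since $(q-2)\mu_0=q\mu-\mu_+-\mu_-$, we also have $\|\mu_0-\mu\|\leq 2q^{-1/2}/(q-2)\leq q^{-1/2}$. Hence
\begin{equation}\label{small}
\|\mu_0-\beta\|\leq2q^{-1/2}\qquad\text{for }\beta\in\{\mu,\mu_+,\mu_-\}.
\end{equation}

Let $I$ be the set of pairs $(e,j)$, where $e$ is a 2-element subset of $[m]$ and $j\in[d]$. The \emph{ladder} $e$ is the sequence $(e,1),\dots,(e,d)$. For $a\in e$, let $\mu_{a,e}$ be $\mu_+$ if $a$ is the smaller element of $e$, and $\mu_-$ otherwise. Let $I_a=\{(e,j):a\in e\}$ and $L=|I_a|=d(m-1)$. Our assumptions give
\[m\leq 2L\leq q^{1/4}.\]

A \emph{pattern} for the player $a$ is a vector $\pi\in\{0,1,*\}^{I_a}$ with two properties:
\begin{itemize}
\item on each ladder $e\ni a$, there is an entry other than 0, and the first such entry is 1;
\item the set $J(\pi)$ of coordinates whose entry is not $*$ has size at most $m+d$.
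\end{itemize}
Let $\nu_\pi$ be the product measure on $\Gamma^{I_a}$ whose factor at $(e,j)$ is $\mu_0$, $\mu_{a,e}$ or $\mu$, according as the entry of $\pi$ there is $0$, $1$ or $*$.

The next lemma is the key step. It says that the measure in which every game is drawn is close to a short signed sum of measures in which $a$ wins every ladder.

\begin{lemma}\label{expansion}
For each $a\in[m]$, there is a list $\mathcal P_a$ of at most $q^{d/4}$ patterns, possibly with repetitions, and a choice of signs, such that
\[\Big\|\mu_0^{\otimes I_a}-\sum_{\pi\in\mathcal P_a}\pm\nu_\pi\Big\|\leq2q^{-d/4}.\]
\end{lemma}

\begin{proof}
For $S\subseteq I_a$ and $i=(e,j)\in I_a$, define
\[\beta_i^S=\begin{cases}\mu_{a,e}&\text{if $(e,j')\in S$ for all $j'<j$,}\\ \mu&\text{otherwise.}\end{cases}\]
Go through the coordinates, taking each ladder in order. At coordinate $i$, write $\mu_0=(\mu_0-\beta_i^S)+\beta_i^S$, and put $i$ into $S$ in the terms where the first summand is taken. This is legitimate because $\beta_i^S$ depends only on the earlier choices. We obtain the identity
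\[\mu_0^{\otimes I_a}=\sum_{S\subseteq I_a}T_S,\qquad\text{where}\quad T_S=\bigotimes_{i\in S}(\mu_0-\beta_i^S)\otimes\bigotimes_{i\in I_a\setminus S}\beta_i^S.\]
By \eqref{small}, $\|T_S\|\leq(2q^{-1/2})^{|S|}$. So the terms with $|S|\geq d$ have total norm at most
\[\sum_{s\geq d}(2Lq^{-1/2})^s\leq\sum_{s\geq d}q^{-s/4}\leq2q^{-d/4}.\]

Now suppose that $|S|<d$. Each ladder $e\ni a$ has a first position $j_e$ that is not in $S$. On this ladder, the factors of $T_S$ are $\mu_0-\mu_{a,e}$ before $j_e$, then $\mu_{a,e}$ at $j_e$, and either $\mu_0-\mu$ or $\mu$ after $j_e$.

Multiplying out the differences expresses $T_S$ as a signed sum of $2^{|S|}$ product measures. In each of these, the first factor on ladder $e$ that is not $\mu_0$ is $\mu_{a,e}$, and at most $|S|+m-1$ factors differ from $\mu$. So each is of the form $\nu_\pi$ for a pattern $\pi$. The total number of them is at most $\sum_{s<d}(2L)^s\leq(2L)^d\leq q^{d/4}$.
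\end{proof}

We next replace each $\nu_\pi$ by a measure with much smaller support. Put $\Delta=q^{d+1}$. For each $a$ and each $\pi$ in the list $\mathcal P_a$, choose $\Delta$ independent samples $w\in\Gamma^{J(\pi)}$ from the marginal of $\nu_\pi$ on $J(\pi)$. Each sample defines a \emph{cell} of the player $a$, namely
\[\{z\in\Gamma^I: z\text{ agrees with $w$ on }J(\pi)\}.\]
Let $\sigma_\pi$ be the average, over these $\Delta$ samples, of the measures $\delta_w\otimes\mu^{\otimes (I_a\setminus J(\pi))}$, where $\delta_w$ is the point mass at $w$. Each player has at most $q^{d/4}\Delta\leq q^{9d/4}$ cells.

\begin{lemma}\label{cells}
The samples can be chosen so that all the cells are pairwise disjoint, and $\|\sigma_\pi-\nu_\pi\|\leq q^{-d/2}$ for every $a$ and every $\pi\in\mathcal P_a$.
\end{lemma}

\begin{proof}
Cells of different players $a$ and $b$ are always disjoint. Indeed, on the ladder $\{a,b\}$, the first coordinate outside $\Gamma_0$ lies in $\Gamma_+$ for one of the cells, and in $\Gamma_-$ for the other. We may therefore treat each player separately.

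Fix $a$. The $m-1$ coordinates $(e,1)$ with $a\in e$ belong to $J(\pi)$ for every pattern $\pi$ for $a$. In any sample, they are independent and take each value with probability at most $1/q$. So two cells of $a$ meet with probability at most $q^{-(m-1)}\leq q^{-5d}$. The probability that some two of them meet is at most $\frac12q^{9d/2}q^{-5d}<\frac12$.

A character that is non-trivial outside $J(\pi)$ has mean zero under both $\sigma_\pi$ and $\nu_\pi$. There are at most $q^{2(m+d)}$ other characters. For each of these, apply Hoeffding's inequality to the real and imaginary parts. The two means differ by more than $q^{-d/2}$ with probability at most $4\exp(-\Delta q^{-d}/4)=4e^{-q/4}$. Summing over characters and patterns gives at most
\[4q^{d/4+2(m+d)}e^{-q/4}\leq4q^{3m}e^{-q/4}<\tfrac12,\]
as $m\leq q^{1/4}$ and $q>3^8$. So both requirements hold with positive probability.
\end{proof}

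We shall also use the following case of Finner's inequality \cite{finner}. Let $(\xi_i)_{i\in I}$ be independent random variables, and let $E_1,\dots,E_m$ be events, with $E_a$ determined by $(\xi_i)_{i\in I_a}$. If each $i$ belongs to exactly two of the sets $I_a$, then
\begin{equation}\label{finner}
\Pr(E_1\cap\dots\cap E_m)\leq\prod_{a=1}^m\Pr(E_a)^{1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{host}]
Choose the cells as in Lemma \ref{cells}. Let $X$ and $Y$ be copies of $\Gamma^I$, and let $xy$ be an edge of $H$ when $x-y$ lies in a cell. Let $Z$ be the set of pairs with $x-y\in\Gamma_0^I$. Every cell has a coordinate fixed outside $\Gamma_0$, so $Z\subseteq E(\overline H)$.

Consider the cell given by $w\in\Gamma^J$. Its edges are the pairs with $x|_J=y|_J+w$, and these form $q^{2|J|}$ vertex-disjoint bicliques. There are at most $mq^{9d/4}\leq q^{3d}$ cells, and they are disjoint. So we have a $q^{3d}$-local partition into at most $q^{3d+2(m+d)}\leq q^{3m}$ bicliques, which proves (a).

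For (b), note that $|I|=mL/2$. Thus $Z$ has density $(1-2/q)^{|I|}\geq1-mL/q\geq1/2$.

For (c), let $(A,B)$ be a biclique of $\overline H$, with $A\subseteq X$ and $B\subseteq Y$. Let $A_a$ and $B_a$ be the projections of $A$ and $B$ onto the coordinates $I_a$. Membership of a cell of $a$ depends only on these coordinates, so $\sigma_\pi(A_a,B_a)=0$ for all $\pi\in\mathcal P_a$. By \eqref{mixing} and Lemmas \ref{expansion} and \ref{cells},
\[\mu_0^{\otimes I_a}(A_a,B_a)\leq\Big\|\mu_0^{\otimes I_a}-\sum_{\pi\in\mathcal P_a}\pm\sigma_\pi\Big\|\leq2q^{-d/4}+q^{d/4}q^{-d/2}\leq q^{-d/8}.\]

Now choose $(x,y)$ uniformly from $Z$. The pairs $\xi_i=(x_i,y_i)$ are independent. The left-hand side above is the probability of the event $E_a$ that $x|_{I_a}\in A_a$ and $y|_{I_a}\in B_a$. If $(x,y)\in A\times B$, then every $E_a$ occurs. By \eqref{finner}, this has probability at most $(q^{-d/8})^{m/2}=q^{-dm/16}$.
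\end{proof}

It remains to reduce the number of vertices. Passing to a small submatrix that is still hard is known as hardness condensation \cite{gnrs,hrubes}. Here the density of $Z$ allows us to do so with almost no loss. The count of arcs at the end of the proof adapts the argument of Mehlhorn \cite{mehlhorn} and Pippenger \cite{pippenger}.

\begin{lemma}\label{sample}
Let $H$ be a bipartite graph, with classes $X$ and $Y$, that has a cover by $s$ bicliques. Let $Z\subseteq E(\overline H)$ have size at least $|X||Y|/2$, and suppose that no biclique of $\overline H$ contains more than $|X||Y|/n^2$ members of $Z$. Put $t=s+\lceil\log n\rceil+4$.

Then there are $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in Y$ such that the bipartite graph $G$ on two copies of $[n]$, in which $ij$ is an edge when $x_iy_j\in E(H)$, satisfies $\OR(\overline G)\geq n^2/(4t^2)$.
\end{lemma}

\begin{proof}
Choose one side of each of the $s$ covering bicliques, and delete all the chosen vertices. What remains is a pair $(A,B)$ spanning no edge of $H$, which we call a \emph{standard pair}. There are at most $2^s$ standard pairs. A biclique of $\overline H$ misses at least one side of each covering biclique, so it is contained in a standard pair.

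Given a standard pair $(A,B)$ and $x\in A$, call $y\in B$ a \emph{partner} of $x$ if $xy\in Z$. Call $x$ \emph{heavy} if it has at least $|Y|/n$ partners. By assumption, at most $|X|/n$ vertices are heavy.

Choose the $x_i$ and $y_j$ uniformly and independently. In $n$ independent trials, each with success probability at most $1/n$, the chance of at least $t$ successes is at most $1/t!\leq2^{1-t}$. Since $2^s(n+1)2^{1-t}\leq1/4$, with probability at least $3/4$ every standard pair $(A,B)$ has the following properties:
\begin{itemize}
\item $x_i$ is heavy for at most $t$ values of $i$;
\item if $x_i\in A$ is not heavy, then $y_j$ is its partner for at most $t$ values of $j$.
\end{itemize}
Call $(i,j)$ \emph{special} if $x_iy_j\in Z$. The number of special pairs is at most $n^2$ and has mean at least $n^2/2$, so it is at least $n^2/4$ with probability at least $1/3$. Fix an outcome in which both of these events occur.

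Take a rectifier network for $\overline G$. We may assume that each of its internal nodes lies on a path from an input to an output. The inputs that reach such a node $g$, and the outputs reached from it, form a biclique of $\overline G$. Fix a standard pair containing the corresponding vertices of $H$. Let $U_g$ be the set of $i$ for which $x_i$ is heavy in this pair. For $i\notin U_g$, let $V_g(i)$ be the set of $j$ for which $y_j$ is a partner of $x_i$; this is empty if $x_i$ is not in the pair.

If $g$ is the input $i$, put $U_g=\{i\}$. If $g$ is the output $j$, put $U_g=\emptyset$ and $V_g(i)=\{j\}$ for all $i$. All of these sets have size at most $t$.

Now let $(i,j)$ be special, and follow a path from input $i$ to output $j$. We have $i\in U_g$ at the start of the path but not at the end. So the path has an arc $gg'$ with $i\in U_g$ and $i\notin U_{g'}$, and then $j\in V_{g'}(i)$. Each arc arises in this way from at most $t^2$ special pairs. Hence there are at least $n^2/(4t^2)$ arcs.
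\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\ell=\log n$. Let $q$ be a prime between $\ell^4$ and $2\ell^4$, and let
\[m=\left\lceil\frac{32\ell}{d\log q}\right\rceil.\]
We have $4\log\ell\leq\log q\leq5\log\ell$ and $d^2\leq\ell/\log\ell$, so $m\geq6d$. For large $n$, we also have $2dm\leq16\ell/\log\ell+2d\leq\ell\leq q^{1/4}$. Thus Lemma \ref{host} applies, and the choice of $m$ gives
\begin{equation}\label{parameters}
q^{-dm/16}\leq n^{-2},\qquad q^{3d}\leq\ell^{15d},\qquad q^{3m}\leq q^3n^{96/d}\leq n^{100/d}.
\end{equation}

Let $G$ be the graph given by Lemma \ref{sample}, with $s=q^{3m}$. The partition of $H$ induces the required partition of $G$. Since $n^{1/d}\geq2^{\sqrt\ell}$, we have $t\leq2n^{100/d}$, and so $\OR(\overline G)\geq n^{2-200/d}/16$. By \eqref{networks}, $\lbc(\overline G)\geq n^{1-200/d}/32$. The stated bounds follow, as $n^{1/d}\geq32$.
\end{proof}

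\section{The largest gaps}\label{consequences}

Throughout this section, $n$ is large and $\theta=\sqrt{\log n\log\log n}$. We take the largest value of $d$ allowed in Theorem \ref{main}, for which $(\log n)^{d}\leq2^{\theta}$ and $n^{1/d}\leq2^{2\theta}$.

\begin{theorem}\label{ratio}
Over all graphs $G$ with $n$ vertices and at least one edge,
\[n\cdot2^{-O(\theta)}\leq\max_G\frac{\lbc(G^c)}{\lbp(G)}\leq n\cdot2^{-\sqrt{\log n}/25}.\]
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem \ref{main} with classes of size $\lfloor n/2\rfloor$, and add an isolated vertex if $n$ is odd.

For the upper bound, let $r=2^{\sqrt{\log n}/10}$. If $\lbp(G)>r$, then the ratio is at most $n/r$. Otherwise, Theorem \ref{upperbound} gives $\lbc(G^c)\leq Cn\,2^{-\sqrt{\log n}/20}\log^2n$.
\end{proof}

The same graphs settle the exponent in the problem of Jukna and Sergeev. They also show that the real rank of a 0/1 matrix can be $n^{o(1)}$ while almost $n$ all-one rectangles are needed to cover its ones.

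\begin{corollary}
There is a bipartite graph $G$, with $n$ vertices in each class, such that
\[\SUM(G)\leq n\cdot2^{O(\theta)}\quad\text{and}\quad\SUM(\overline G)\geq\OR(\overline G)\geq n^2\cdot2^{-O(\theta)}.\]
Moreover, the biadjacency matrix of $\overline G$ has real rank at most $2^{O(\theta)}$, while $\bc(\overline G)\geq n\cdot2^{-O(\theta)}$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and \eqref{networks}. For the second, the rank is at most $\bp(G)+1$, and $\bc(\overline G)\geq\lbc(\overline G)$.
\end{proof}

The ratio $\SUM(\overline G)/\SUM(G)$ is always $O(n)$, so the exponent cannot be improved. Indeed, if $\SUM(G)=s\geq1$, then the edges of $G$ involve at most $s$ vertices of each class, and so $\SUM(\overline G)=O(\min(s,n)^2+n)$.

Our last application concerns the Graham--Pollak theorem \cite{grahampollak}, which says that a graph with $\bp(G)=s$ has no clique on more than $s+1$ vertices. The Alon--Saks--Seymour conjecture asserted the same bound for the chromatic number. Superpolynomial counterexamples are known \cite{goos,balodis,pabbaraju}. The point of the next result is that the chromatic number can be almost as large as the number of vertices. The first part of its proof is the usual passage from bipartite graphs to colourings \cite{huangsudakov,blt}.

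\begin{theorem}
There is a graph $G$ on $n$ vertices for which both $\bp(G)$ and the independence number are at most $2^{O(\theta)}$. In particular, $\bp(G)=n^{o(1)}$ and $\chi(G)=n^{1-o(1)}$.
\end{theorem}

\begin{proof}
Take $H$ and $Z$ as in the proof of Theorem \ref{main}. By \eqref{parameters}, $H$ has a partition into $s\leq2^{200\theta}$ bicliques, and no biclique of $\overline H$ contains more than $|Z|/n^2$ members of $Z$. For $z=(x,y)$ and $z'=(x',y')$ in $Z$, write $z\to z'$ if $xy'\in E(H)$.

Let $F_2$ be the graph on $Z$ in which $z$ and $z'$ are adjacent when both $z\to z'$ and $z'\to z$. Its edges are partitioned by the bicliques with sides $Z\cap(P\times Q')$ and $Z\cap(P'\times Q)$, one for each unordered pair of distinct bicliques $(P,Q)$ and $(P',Q')$ in the partition of $H$. So $\bp(F_2)\leq s^2$.

If $F_2$ has no independent set larger than $|Z|/n$, put $F=F_2$. Otherwise, let $W$ be such a set, and let $F$ be the graph on $W$ in which $z$ and $z'$ are adjacent when $z\to z'$ or $z'\to z$. These cannot both hold, so the bicliques with sides $W\cap(P\times Y)$ and $W\cap(X\times Q)$ partition the edges of $F$. An independent set of this graph lies in a biclique of $\overline H$, and so has size at most $|Z|/n^2<|W|/n$.

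In either case, $\bp(F)\leq s^2$, and each independent set of $F$ contains at most a proportion $1/n$ of its vertices. Form $G$ from $n$ independent uniform samples of $V(F)$, with repeated vertices treated as non-adjacent copies. Then $\bp(G)\leq s^2$.

Every independent set of $F$ lies in one of at most $2^{s^2}$ independent sets, obtained by deleting one side of each biclique in the partition. Each of these receives $s^2+2$ or more samples with probability at most $1/(s^2+2)!\leq2^{-s^2-1}$. So for some outcome, $G$ has no independent set of size $s^2+2$.
\end{proof}

We finish with the gap that remains between Theorems \ref{upperbound} and \ref{main}. Let $G$ be bipartite with an $r$-local partition, and delete a random side of each biclique. This leaves a biclique of $\overline G$, which contains any given edge of $\overline G$ with probability at least $4^{-r}$. Hence $\bc(\overline G)=O(4^r\log n)$, and so $\lbp(G)$ must be at least of order $\log n$ if $\lbc(\overline G)$ is to be a power of $n$.

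\begin{question}
For each $\varepsilon>0$, are there bipartite graphs on $n$ vertices with $\lbp(G)=O_\varepsilon(\log n)$ and $\lbc(\overline G)\geq n^{1-\varepsilon}$?
\end{question}

The factor $\log\log n$ enters our argument because $q$ must grow with $m$ in order for $Z$ to be dense. The same factor separates the two sides of Theorem \ref{ratio}.

\begin{question}
Is the largest value of $\lbc(G^c)/\lbp(G)$ equal to $n\cdot2^{-\Theta(\sqrt{\log n})}$?
\end{question}

\end{document}
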